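\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main}{Main Theorem}
\newtheorem*{SYstatement}{Statement (SY)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Li-Yorke sensitivity of non-PI minimal systems]
{A non-PI minimal system need not be Li-Yorke sensitive, but is so at generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Shao and Ye asserts that in a non-PI minimal system every point lies in arbitrarily small uncountable sets which are $\ep$-scrambled, proximal and recurrent. It is shown that this is false as stated: a minimal system with a nontrivial weakly mixing factor can have a point which is isolated in its proximal cell. Hence a question of Akin and Kolyada has a negative answer. A corrected theorem is then proved: such sets pass through every point, and they can be taken arbitrarily small at a residual set of points. The proof starts from the definition of a PI system and uses neither the structure theorem nor the Ellis semigroup.
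\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological dynamics}\
\medskip

We begin by fixing the terminology. A \emph{system} $(X,T)$ is a compact Hausdorff space together with a homeomorphism. The system $X$ under study always has a metric $\rho$, but auxiliary systems need not be metrizable. The letter $T$ denotes the map of every system, including the maps induced on products and on measures. A system is \emph{minimal} if it has no nonempty proper closed invariant subset. In that case it has no nonempty proper closed subset $A$ with $TA\subseteq A$ either, as one sees by considering $\bigcap_{k\ge0}T^kA$. A system $X$ is \emph{weakly mixing} if every nonempty open invariant subset of $X\times X$ is dense. We write $\omega(x)$ for the set of limit points of $T^kx$ as $k\to+\infty$, and $D[p]=\{q:(p,q)\in D\}$ for the sections of a subset $D$ of a product.

\medskip

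Let $P$ be the set of \emph{proximal} pairs, those $(x,x')$ with $\liminf_{k\to\infty}\rho(T^kx,T^kx')=0$. Its section $P[x]$ is the \emph{proximal cell} of $x$. A proximal pair with $\limsup_{k\to\infty}\rho(T^kx,T^kx')>\ep$ is an \emph{$\ep$-Li-Yorke pair}. A set $S\subseteq X$ is
\begin{itemize}
\item \emph{$\ep$-scrambled} if any two distinct points of $S$ form an $\ep$-Li-Yorke pair;
\item \emph{proximal} if $\inf_{k\ge1}\operatorname{diam}T^kA=0$ for each nonempty finite $A\subseteq S$;
\item \emph{recurrent} if $\inf_{k\ge1}\max_{a\in A}\rho(T^ka,a)=0$ for each nonempty finite $A\subseteq S$.
\end{itemize}

\subsection{Li-Yorke sensitivity}\
\medskip

Following Akin and Kolyada \cite{AK}, call $X$ \emph{Li-Yorke sensitive} if, for some $\ep>0$, every neighbourhood of every point $x$ contains a point forming an $\ep$-Li-Yorke pair with $x$. They proved that nontrivial weakly mixing systems have this property, and they asked the following.

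\begin{ques}\cite[Question 4]{AK}\label{Q1}
Must a minimal extension of a nontrivial weakly mixing system be Li-Yorke sensitive?
\end{ques}

Li-Yorke sensitivity does not pass to minimal extensions in general \cite{CM}, while the answer is positive for certain skew products \cite{Ml}. Shao and Ye deduced a positive answer in full from the main theorem of \cite{SY18}, which makes the following assertion. (PI systems are defined in the next subsection.)

\begin{SYstatement}
For each non-PI minimal system $X$ there is $\ep>0$ such that, whenever $U$ is a neighbourhood of a point $x\in X$, some uncountable, $\ep$-scrambled, proximal and recurrent set $S$ satisfies $x\in S\subseteq P[x]\cap U$.
\end{SYstatement}

Our aim was a simpler proof of this statement. It cannot be proved at full strength, because it is false.

\begin{thm}\label{example}
There is a minimal metric system $X$ with a nontrivial weakly mixing factor, a point $x^*\in X$ and an open set $U$ such that $P[x^*]\cap U=\{x^*\}$. This system is neither PI nor Li-Yorke sensitive. Thus \textup{(SY)} fails, and the answer to Question \ref{Q1} is negative.
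\end{thm}

We give a simpler proof of a corrected statement. Its only difference from (SY) is that the inclusion $S\subseteq U$ is not claimed on a meagre set of points $x$. By Theorem \ref{example}, such an exception is necessary.

\begin{main}
Let $(X,T)$ be a minimal metric system which is not PI. There is $\ep>0$ such that for every $x\in X$ there is a set $S$ with the following properties:
\begin{enumerate}
\item $S$ has the cardinality of the continuum and $x\in S\subseteq P[x]$;
\item $S$ is $\ep$-scrambled;
\item $S$ is proximal;
\item $S$ is recurrent.
\end{enumerate}
Moreover, for all $x$ in a dense $G_\delta$ set $X_0\subseteq X$, one can find such an $S$ in any given neighbourhood of $x$.
\end{main}

In particular, the conclusions of \cite{SY18} that a non-PI minimal system is $\ep$-Li-Yorke chaotic and strongly Li-Yorke chaotic remain valid. The second of these is due to Akin, Glasner, Huang, Shao and Ye \cite{AGHSY}. For Li-Yorke pairs through generic points of non-PI extensions, see Dai \cite[Theorem 5.1]{Dai}.

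\subsection{On the structure of minimal systems}\
\medskip

An \emph{extension} is a continuous equivariant surjection $\phi:Y'\to Y$. Put $R_\phi=\{(a,b):\phi(a)=\phi(b)\}$. The extension is \emph{proximal} if the orbit closure of each point of $R_\phi$ meets the diagonal. Equivalently, every minimal subset of $R_\phi$ lies in the diagonal; this form shows that proximality is preserved by compositions and inverse limits. The extension is \emph{equicontinuous} if the diagonal has a base of invariant neighbourhoods in $R_\phi$.

A minimal system is \emph{strictly PI} if it is reached from the one-point system by a transfinite sequence of proximal and equicontinuous extensions, with inverse limits at limit ordinals. It is \emph{PI} if it has a strictly PI proximal extension. As in \cite{EGS,SY18}, the definition does not require the members of the tower to be metrizable.

\medskip

The argument of \cite{SY18} rests on the structure theorem for minimal systems, on the fact that factors of PI systems are PI, and on a theorem about RIC weakly mixing extensions which is obtained from the Ellis trick. Our proof of the Main Theorem needs none of these. Apart from basic topology and measure theory, it quotes only Mycielski's theorem on Cantor sets. We prolong a PI tower until it stops, put an equivariant family of measures on the fibres, and choose $S\setminus\{x\}$ in the support of one of these measures.

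The tools are classical, although we prove them in full. Lemma \ref{measures} is a case of Glasner's theorem on relatively invariant measures \cite{G75}; here it is obtained by minimizing a norm. Lemma \ref{sections} is McMahon's pseudometric argument \cite{Mc}, and Proposition \ref{key} is a variant of a theorem of McMahon and Wu \cite{MW}. Such measures were used in place of $\tau$-topologies by de Vries \cite{dV} in a proof of Furstenberg's structure theorem, and they were applied to relative proximal cells by Dong, Shao and Ye \cite[Appendix]{DSY}. The counterexample uses the familiar device of splitting one orbit, as in the construction of Sturmian systems.

\section{A counterexample}

In this section we split one orbit of a product system, in such a way that one of the new points is cut off from all other points proximal to it.

\begin{proof}[Proof of Theorem \ref{example}]
Let $W$ be a nontrivial minimal weakly mixing subshift, for instance Chacon's. Give it the usual metric $\rho_W$, whose nonzero values are powers of $2$. Let $\Z_2$ be the dyadic integers, with the dyadic absolute value $|\cdot|$. Put
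$$H=\Z_2\times W,\qquad T(g,w)=(g+1,Tw).$$
Since $W$ is minimal and weakly mixing, each $(W,T^{2^k})$ is minimal. So every orbit in $H$ meets every set $(j+2^k\Z_2)\times V$ with $V$ nonempty and open, that is, $H$ is minimal.

Fix $w_0\in W$, put $h_0=(0,w_0)$, and define $f$ on $H\setminus\{h_0\}$ by
$$
f(g,w)=\begin{cases}1&\text{if } |g|\ge\rho_W(w,w_0),\\ 0&\text{if } |g|<\rho_W(w,w_0).\end{cases}
$$
The functions $|g|$ and $\rho_W(w,w_0)$ are continuous, each is locally constant where it is nonzero, and they vanish together only at $h_0$. Hence $f$ is continuous on $H\setminus\{h_0\}$. Let $H_0$ be the complement of the orbit of $h_0$, and let $X$ be the closure of
$$\Gamma=\big\{\big(h,(f(T^kh))_{k\in\Z}\big):h\in H_0\big\}\subseteq H\times\{0,1\}^{\Z}.$$
It is invariant under the product of $T$ and the shift. By the continuity of $f$,
\begin{equation}\label{code}
(h,\xi)\in X\ \text{ and }\ T^kh\ne h_0\quad\Longrightarrow\quad \xi_k=f(T^kh).
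\end{equation}
So exactly one point of $X$ lies over each point of $H_0$. A nonempty closed invariant subset of $X$ projects onto $H$, and therefore contains $\Gamma$. Thus $X$ is minimal, and $W$ is a factor of $X$.

\medskip

Let $U=\{(h,\xi)\in X:\xi_0=1\}$, a clopen set. For $g\in\Z_2\setminus\Z$ we have $(g,w_0)\in H_0$ and $f(g,w_0)=1$. Letting $g\to0$, we obtain by compactness a point $x^*=(h_0,\xi^*)\in U$.

Suppose that $x=((g,w),\xi)\in U$ and that the orbit closure of $(x^*,x)$ meets the diagonal. The map on $\Z_2$ is an isometry, so $g=0$. If $w\neq w_0$, then \eqref{code} gives $\xi_0=f(0,w)=0$, contrary to $x\in U$. So $x$ lies over $h_0$. As $h_0$ is not periodic, \eqref{code} gives $\xi_k=\xi^*_k$ for all $k\ne0$. Also $\xi_0=1=\xi_0^*$, and so $x=x^*$. Hence $P[x^*]\cap U=\{x^*\}$, and $X$ is not Li-Yorke sensitive.

Finally, factors of PI systems are PI \cite[Corollary 7.4]{EGS}, and a minimal system which is both PI and weakly mixing is trivial (see \cite{EGS}, or \cite[Remark 1.4]{SY18}). Since $W$ is a factor of $X$, the system $X$ is not PI.
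\end{proof}

\begin{rem}
The example locates the faulty step of \cite{SY18}. Let $\theta:X_\infty\to X$ and $\pi:X_\infty\to Y_\infty$ be the proximal extension and the RIC weakly mixing extension which the structure theorem attaches to our $X$. Choose $x'\in\theta^{-1}(x^*)$ and a minimal idempotent $u$ with $ux'=x'$, and put $y=\pi(x')$. Theorem 2.1 of \cite{SY18}, quoted there from \cite[Appendix B]{SY12}, asserts that $(x',x'')$ has a dense orbit in $R_\pi$ for a dense set of $x''\in\overline{u\pi^{-1}(y)}$. We could then choose such an $x''$ with $\theta(x'')\in U$, and the proof above would force $\theta(x'')=x^*$. This would give $R_\pi\subseteq R_\theta$, making $X$ a factor of the PI system $Y_\infty$. So that assertion does not hold for every minimal idempotent. The example does not contradict the weaker assertion that $R_\pi$ has some transitive point over each $y$.
\end{rem}

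\section{Proof of Main Theorem}

Throughout this section $X$ is a minimal metric system. For a compact metric space $E$, let $M(E)$ be the space of Borel probability measures on $E$. Spaces of measures carry the weak$^*$ topology. We shall use the following observation several times.

\begin{itemize}
\item[(U)] If $L$ is compact Hausdorff, $p\mapsto\nu_p$ is a continuous map $L\to M(E)$, and $D\subseteq L\times E$ is closed, then $p\mapsto\nu_p(D[p])$ is upper semicontinuous.
\end{itemize}
Indeed, if $\nu_p(D[p])<t$, choose a closed neighbourhood $V$ of $D[p]$ with $\nu_p(V)<t$. For $q$ near $p$ we have both $D[q]\subseteq V$ and $\nu_q(V)<t$.

\begin{lem}\label{tower}
There are a strictly PI system $Y$ and a minimal set $Z\subseteq X\times Y$, with projections $\theta:Z\to X$ and $\pi:Z\to Y$, such that
\begin{enumerate}
\item[(a)] $\theta$ is proximal;
\item[(b)] every proximal extension $\phi:Y'\to Y$ with $Y'$ minimal is injective;
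\item[(c)] if $\pi=\phi\circ\psi$ for extensions $\psi:Z\to Y'$ and $\phi:Y'\to Y$, and $\phi$ is equicontinuous, then $\phi$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
We construct pairs $(Y_\alpha,Z_\alpha)$ satisfying (a), starting from a point $Y_0$ and $Z_0=X\times Y_0$. If (b) or (c) fails at stage $\alpha$, choose $\phi:Y'\to Y_\alpha$ witnessing this and put $Y_{\alpha+1}=Y'$. In case (b), let $Z_{\alpha+1}$ be a minimal subset of $(\id\times\phi)^{-1}(Z_\alpha)$. In case (c), let $Z_{\alpha+1}=\{(\theta(z),\psi(z)):z\in Z_\alpha\}$. The map $\id\times\phi:Z_{\alpha+1}\to Z_\alpha$ is proximal in the first case and an isomorphism in the second, so (a) persists. At limit ordinals take inverse limits, which preserve minimality and (a).

Each $Y_\alpha$ is strictly PI, and each successor step adds a continuous real function which does not come from the earlier stages. But a minimal system has a countable dense subset, so it carries at most $\mathfrak c=2^{\aleph_0}$ continuous real functions. Hence the construction stops before stage $\mathfrak c^+$.
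\end{proof}

Fix such $Y$ and $Z$, and write $F_y=\{x\in X:(x,y)\in Z\}$. Property (b) provides measures on these fibres.

\begin{lem}\label{measures}
There is a continuous map $y\mapsto\mu_y$ from $Y$ to $M(X)$ with $\mu_y(F_y)=1$ and $\mu_{Ty}=T\mu_y$ for all $y$.
\end{lem}

\begin{proof}
Let $(f_j)_{j\ge1}$ be dense in the unit ball of $C(X,\mathbb R)$. The formula $\|\nu\|^2=\sum_j2^{-j}(\int f_j\,d\nu)^2$ defines an inner product norm on signed measures, and this norm induces the topology of $M(X)$. The set $\{(y,\nu)\in Y\times M(X):\nu(F_y)=1\}$ is nonempty and invariant, and it is compact by (U). On this set the function
$$N(y,\nu)=\sup_{k\in\Z}\|T^k\nu\|$$
is invariant and lower semicontinuous. So it attains its minimum $c$ on a nonempty closed invariant set. Let $Y'$ be a minimal subset of the latter.

If $(y,\nu),(y,\nu')\in Y'$, the parallelogram law gives
$$\Big\|\frac{T^k\nu-T^k\nu'}2\Big\|^2\le c^2-\Big\|T^k\frac{\nu+\nu'}2\Big\|^2 .$$
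Since $N(y,\frac{\nu+\nu'}{2})\ge c$, it follows that $\inf_k\|T^k\nu-T^k\nu'\|=0$. Thus the projection $Y'\to Y$ is proximal. By (b) it is an isomorphism, and $Y'$ is the graph of the required map.
\end{proof}

Next we use property (c). Let $\mu_y^n$ denote the $n$-fold product of $\mu_y$.

\begin{lem}\label{sections}
Let $C\subseteq X\times X^n$ be closed, with $TC\subseteq C$. Then
$$\mu_y^n\big(C[x]\,\triangle\, C[x']\big)=0\qquad\text{for all } y\in Y \text{ and } x,x'\in F_y.$$
\end{lem}

\begin{proof}
For $z=(x,y)\in Z$, let $\lambda_z$ be the restriction of $\mu_y^n$ to $C[x]$. Then $T\lambda_z\le\lambda_{Tz}$, and the mass of $\lambda_z$ is upper semicontinuous in $z$ by (U). So the set where the mass attains its maximum $m$ is nonempty, closed and mapped into itself by $T$. By minimality this set is $Z$. In particular $T\lambda_z=\lambda_{Tz}$.

Suppose that $z_i\to z=(x,y)$ and $\lambda_{z_i}\to\lambda$ along a net. Then $\lambda\le\mu^n_y$, and $\lambda$ is carried by $C[x]$ because $C$ is closed. So $\lambda\le\lambda_z$, and equality holds as both have mass $m$. Thus $z\mapsto\lambda_z$ is continuous, and $\psi(x,y)=(y,\lambda_{(x,y)})$ maps $Z$ onto a factor $Y'$. We have $\pi=\phi\circ\psi$, where $\phi:Y'\to Y$ is the first projection.

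On $R_\phi$, let $d$ be the total variation norm of the difference of the two measures. It is invariant and vanishes exactly on the diagonal. It is lower semicontinuous, being a supremum of continuous functions. For $z=(x,y)$ and $z'=(x',y)$ in $Z$,
$$d(\psi(z),\psi(z'))=\mu_y^n\big(C[x]\,\triangle\, C[x']\big)=2\mu_y^n\big(C[x]\cup C[x']\big)-2m .$$
The last expression is upper semicontinuous on $R_\pi$ by (U). As $\psi\times\psi:R_\pi\to R_\phi$ is a quotient map, $d$ is continuous. By compactness, the invariant sets $\{d<\delta\}$ form a base of neighbourhoods of the diagonal in $R_\phi$. So $\phi$ is equicontinuous. By (c) it is injective, that is, $d=0$.
\end{proof}

Let $K_y\subseteq F_y$ be the support of $\mu_y$.

\begin{prop}\label{key}
For every $(x,y)\in Z$ and $n\ge1$, the set
$$D_n=\{\mathbf b\in K_y^n:\ \omega(x,\mathbf b)\supseteq F_y\times K_y^n\}$$
is a dense $G_\delta$ subset of $K_y^n$.
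\end{prop}

\begin{proof}
Write $F=F_y$ and $K=K_y$. Given $l\in\N$ and nonempty relatively open sets $U_1,\dots,U_n\subseteq K$, put
$$C=\overline{\bigcup_{k\ge l}T^k(\{x\}\times U_1\times\dots\times U_n)}.$$
Suppose that $C$ contains a product $A_0\times\dots\times A_n$ of nonempty sets, where $A_0\subseteq F$ and the other factors are relatively open subsets of $K$. For each $x'\in F$, the set $(A_1\times\dots\times A_n)\setminus C[x']$ is open in $K^n$, and it is $\mu_y^n$-null by Lemma \ref{sections}. So it is empty. In other words, $A_0$ may be replaced by $F$, and in particular by $K$.

The same rule holds for any other coordinate, since permuting the coordinates of $C$ preserves the hypothesis of Lemma \ref{sections}. Start from $\{x\}\times U_1\times\dots\times U_n$. If this product lies in $C$, we can replace its factors by $K$ one at a time, and then replace the first by $F$, to obtain $F\times K^n\subseteq C$. This applies as it stands to the set $C_0$ defined in the same way with $l=0$.

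To pass to general $l$, note that $C=T^lC_0\subseteq C_0$. For $(x',y)\in Z$, the mass $\mu_y^n(C_0[x'])$ is a constant $m$, by the first paragraph of the proof of Lemma \ref{sections}, and $m=1$ because $F\times K^n\subseteq C_0$. Hence, for $x'\in F$,
$$\mu_y^n(C[x'])=\mu_{T^{-l}y}^n(C_0[T^{-l}x'])=1 .$$
As $C[x']$ is closed, it contains $K^n$. So $F\times K^n\subseteq C$ for every $l$.

Consequently, for each $l$ and each open $V\subseteq X^{n+1}$ which meets $F\times K^n$, the open set
$$\{\mathbf b\in K^n: T^k(x,\mathbf b)\in V\text{ for some }k\ge l\}$$
is dense in $K^n$. The intersection of these sets, over all $l$ and all such $V$ in a countable base, is $D_n$.
\end{proof}

The last ingredient is a standard fact of general topology.

\begin{thm}[Mycielski \cite{My}; see also {\cite[Theorem 19.1]{Ke}}]\label{Myc}
Let $K$ be a compact metric space without isolated points, and let $D_n$ be a dense $G_\delta$ subset of $K^n$ for each $n\ge1$. Then each nonempty open subset of $K$ contains a Cantor set $A$ such that, for all $n$, every $n$-tuple of distinct points of $A$ belongs to $D_n$.
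\end{thm}

\begin{proof}[Proof of the Main Theorem]
The set of $y$ for which $\mu_y$ is a point mass is closed and invariant. If it were nonempty, we would have $\mu_y=\delta_{s(y)}$ for a continuous equivariant map $s:Y\to X$. By minimality $Z=\{(s(y),y):y\in Y\}$, so $Z$ would be strictly PI, and $X$ would be PI by (a). Hence the continuous function $y\mapsto\iint\rho\,d\mu_y\,d\mu_y$ is positive. Choose $\ep>0$ below its minimum. Then
$$\operatorname{diam}K_y>\ep\qquad\text{for all }y\in Y.$$

Let $x\in X$, and take any $y$ with $(x,y)\in Z$. The set $K_y$ has no isolated point. Indeed, if $a$ were one, Proposition \ref{key} would give $(a,a)\in D_2$, whereas the last two coordinates agree on $\omega(x,a,a)$. Let $A\subseteq K_y$ be a Cantor set given by Theorem \ref{Myc}, and put
$$S=\{x\}\cup A.$$
Any finite subset of $S$ is among the coordinates of some $\mathbf s=(x,b_1,\dots,b_n)$ with distinct $b_i\in A$, and
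$$\omega(\mathbf s)\supseteq F_y\times K_y^n\supseteq\{\mathbf s\}\cup K_y^{n+1}.$$
Since $\mathbf s\in\omega(\mathbf s)$, the set $S$ is recurrent. Since $K_y^{n+1}$ contains a diagonal point, $S$ is proximal, all its pairs lie in $P$, and $S\subseteq P[x]$. Since $K_y^{n+1}$ contains points in which any two prescribed coordinates are more than $\ep$ apart, $S$ is $\ep$-scrambled. This proves (1)--(4).

\medskip

It remains to find $X_0$. Let $B(x,r)$ denote the open ball, and for $j\ge 1$ put
$$G_j=\{(x,y)\in Z:\mu_y(B(x,1/j))>0\}.$$
This set is open, by (U) applied to the complements of the balls. It is dense in $Z$, because it contains the nonempty invariant set $\{(x,y):x\in K_y\}$.

The image under $\theta$ of a nonempty open set $O\subseteq Z$ has nonempty interior. To see this, take a closed set $O'\subseteq O$ with nonempty interior; by minimality, finitely many translates of the closed set $\theta(O')$ cover $X$. Applying this to $O=G_j\cap\theta^{-1}(V)$ for nonempty open $V\subseteq X$, we see that $\operatorname{int}\theta(G_j)$ is dense. Put
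$$X_0=\bigcap_{j\ge1}\operatorname{int}\theta(G_j).$$
Let $x\in X_0$, and let $U\supseteq B(x,1/j)$ be a neighbourhood of $x$. In the construction above, choose $y$ with $(x,y)\in G_j$, and choose $A$ inside the nonempty relatively open set $K_y\cap B(x,1/j)$. Then $S\subseteq U$.
\end{proof}

\begin{rem}
For a nontrivial weakly mixing minimal system one can take $X_0=X$. Indeed, Lemma \ref{sections} and Proposition \ref{key} use only property (c) and the measures $\mu_y$. Such a system has no nontrivial equicontinuous factor, so we may let $Y$ be a point and use any invariant probability measure, whose support is all of $X$.
\end{rem}

\section{A question}

The system of Theorem \ref{example} is not Li-Yorke sensitive, but its factor $W$ is. We do not know whether something of this kind always happens.

\begin{ques}
Does every non-PI minimal metric system have a Li-Yorke sensitive factor?
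\end{ques}

\end{document}
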